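\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\Large\bf Traveling plateaus of arbitrary length for a hyperbolic Keller-Segel system with attraction and repulsion: existence and a threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can a group of cells be, if it is held together by one chemical and pushed forward by another? For the hyperbolic Keller-Segel system with logistic sensitivity, Perthame, Schmeiser, Tang and Vauchelet constructed traveling plateaus under three assumptions: the plateau is short, attraction dominates repulsion, and the repellent is not degraded.

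We show that none of these assumptions is necessary. The relevant parameter is a ratio $\omega$ between the ranges of the two chemicals. If attraction dominates and $\omega$ exceeds an explicit bound, there are traveling plateaus of every length. If repulsion dominates and $\omega$ is large, all lengths above an explicit one still occur. For each of these lengths, existence persists under weak degradation. For $\omega\le1$, on the other hand, the length is bounded within a class that contains all the plateaus mentioned so far. The threshold $\omega=1$ is sharp for this class in the limit of weak repulsion.

The proofs combine shooting from the maximum of the attractant with a degree argument. They also yield steady plateaus of all large lengths, under an optimal condition on the production rates, when the attractant has the larger diffusivity.
\end{abstract}

\noindent{\bf AMS Subject Class.} 35C07, 35L67, 34B16, 92C17

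\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{eq:KS}
\left\{\begin{array}{l}
\partial_tn+\partial_x\big(n(1-n)\partial_xc-n\partial_xS\big)=0,\\[1mm]
-D_c\partial_x^2c+c=\alpha_cn,\\[1mm]
\partial_tS-D_S\partial_x^2S+\varepsilon S=\alpha_Sn,
\end{array}\right.
\end{equation}
on the real line. Cells of density $n$ produce an attractant $c$ and a repellent $S$. The diffusivities $D_c,D_S$ and the production rates $\alpha_c,\alpha_S$ are positive, and $\varepsilon\ge0$ is the degradation rate of the repellent. The factor $1-n$ describes volume filling \cite{PH}. Cerreti, Perthame, Schmeiser, Tang and Vauchelet \cite{CPSTV} introduced the model to explain the branching of bacterial colonies.

Without repellent, plateaus bounded by shocks were studied in \cite{DS}, and entropy solutions were constructed in \cite{PD}. With repellent, the closest work is that of Perthame, Schmeiser, Tang and Vauchelet \cite{PSTV}. For a plateau of length $L$, set
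\[
\gamma=\frac{\alpha_SD_c}{\alpha_cD_S},\qquad
\omega=\frac{\sqrt{\alpha_SD_c}}{D_S},\qquad
\kappa=\frac{\varepsilon D_c}{D_S},\qquad
\ell=\frac{L}{\sqrt{D_c}},\qquad \eta=1-e^{-\ell/2}.
\]
The main theorem of \cite{PSTV} gives a locally unique traveling plateau if $\varepsilon=0$, $\gamma<1$ and $L$ is small enough. For $\varepsilon=1$ and $\gamma<1$, steady plateaus are obtained there if $L$ is small, or if $D_S$ is close to $D_c$. All these solutions are perturbations of the constant density $1-\gamma$. In the simulations of \cite{PSTV} a longer traveling plateau splits, and the authors ask whether a traveling wave still exists in that situation.

We know of no later existence result for plateaus of \eqref{eq:KS}. Waves of related hyperbolic models with a single chemical were found in \cite{FGM,GMZ}, where they are driven by proliferation, and in \cite{LB}, where a far field condition is imposed on one side only.

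Our aim is to leave the perturbative regime. From \cite{PSTV} we take the idea that a singularity has to cancel at the maximum of $c$, and that this fixes the speed. We solve the profile equations starting from that point, and then deform a boundary condition for $S$ until the only solution is the saturated plateau $n\equiv1$. A second order equation for $1-n$ provides the estimates needed along the deformation.

Section \ref{sec:steady} presents the method and applies it to steady states. Section \ref{sec:tw} contains the main result, Theorem \ref{th:main}, on traveling plateaus of arbitrary length. Section \ref{sec:bounds} shows that a condition on $\omega$ cannot be avoided. Uniqueness and dynamic stability of the new plateaus are not addressed.

\section{Steady states of arbitrary length}\label{sec:steady}

We set up the equations for steady and traveling plateaus together. Let $\sigma\ge0$ be the speed. We measure $x-\sigma t$ in units of $\sqrt{D_c}$, and both $c$ and $S$ in units of $\alpha_c$, without changing their names. The speed then appears through
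\[
k=\frac{\sigma\sqrt{D_c}}{D_S},\qquad s=\frac{\gamma k}{\omega^2},\qquad
n_*=\frac{ks}{\gamma}=\frac{k^2}{\omega^2}=\frac{\sigma^2}{\alpha_S}.
\]
A \emph{plateau of length $\ell$} is a solution of
\begin{equation}\label{eq:plateau}
-c''+c=n,\quad -S''-kS'+\kappa S=\gamma n\quad\text{in }\R,\qquad
(1-n)c'=S'+s\quad\text{in }[0,\ell],
\end{equation}
such that $n=0$ outside $[0,\ell]$, $n$ is continuous with values in $(0,1)$ on $[0,\ell]$, the functions $c,S\in C^1(\R)$ are bounded, and $S(+\infty)=0$. It is \emph{steady} if $k=0$ and \emph{traveling} if $k>0$. Solving outside $[0,\ell]$ gives the boundary conditions
\begin{equation}\label{eq:bc}
c'(0)=c(0),\quad c'(\ell)=-c(\ell),\qquad S'(0)=\lambda_+S(0),\quad S'(\ell)=\lambda_-S(\ell),
\end{equation}
where $\lambda_-<0\le\lambda_+$ are the roots of $\lambda^2+k\lambda=\kappa$. The flux in the moving frame vanishes, and $c'(0)>0>c'(\ell)$. Hence both jumps of $n$ satisfy the Rankine-Hugoniot and entropy conditions.

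Throughout the paper we write
\[
m=1-n,\qquad p=c',\qquad w=mp,\qquad \theta=n-c .
\]
The equation for $c$ implies, on $[0,\ell]$,
\begin{equation}\label{eq:rep}
c-p=\int_0^xe^{y-x}n\,dy,\qquad c+p=\int_x^\ell e^{x-y}n\,dy,\qquad
\eta\min n\le\max c\le\eta\max n .
\end{equation}
In particular, $|p|\le c\le1$ and $c(0)\le1/2$ whenever $0\le n\le1$. Where $p\ne0$, system \eqref{eq:plateau} becomes
\begin{equation}\label{eq:ode}
c'=p,\qquad p'=-\theta,\qquad S'=w-s,\qquad
pm'=Q:=m\theta-kmp+\kappa S+\gamma(n_*-n).
\end{equation}
Differentiating the last equation and using $\theta'=-m'-p$, we find
\begin{equation}\label{eq:second}
pm''+(m-\gamma-2\theta+kp)m'=m(k\theta-p)+\kappa(mp-s).
\end{equation}

Let $x_0$ be a zero of $p$, and denote values at $x_0$ by the index $0$. Since $m$ is continuous, $w'(x_0)=-m_0\theta_0$. This means that $Q=0$ at $x_0$:
\begin{equation}\label{eq:crest}
m_0\theta_0+\kappa S_0+\gamma n_*=\gamma n_0 .
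\end{equation}
We call a plateau \emph{regular} if $p$ has only one zero $x_0$, the \emph{crest}, and
\begin{equation}\label{eq:reg}
\theta_0>0,\qquad \theta_0+\gamma-m_0>0 .
\end{equation}
The first inequality says that $c''(x_0)<0$. For given $c_0,S_0,k$, equation \eqref{eq:crest} is quadratic in $n_0$, and the second inequality selects the larger root. The plateaus of \cite{PSTV} are regular, because their density is close to $1-\gamma$.

In the next theorem $\varepsilon=1$, so that $\kappa=D_c/D_S$ and $\gamma/\kappa=\alpha_S/\alpha_c$.

\begin{theorem}\label{th:steady}
{\rm(a)} If $\kappa>1$ and
\begin{equation}\label{eq:steadycond}
\gamma<\frac{\kappa\ell^2+4\pi^2}{\ell^2+4\pi^2},
\end{equation}
there is a regular steady plateau of length $\ell$. Its density is symmetric about $\ell/2$ and decreases on $[\ell/2,\ell]$.

{\rm(b)} If $\gamma\ge\kappa\ge1$, there is no steady plateau.

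{\rm(c)} If $\kappa<1$, every regular steady plateau satisfies $\gamma\int_0^\ell(e^{-\sqrt\kappa\,y}-e^{-y})\,dy<e^{-\ell/2}$. In particular, its length is bounded in terms of $\gamma$ and $\kappa$.
\end{theorem}

Thus, for $D_c>D_S$, steady plateaus exist if and only if $\alpha_S<\alpha_c$, and then all large lengths occur. If also $\gamma\le1$, every length occurs. This is the range in which the simulations of \cite{PSTV} reach a steady state for large masses. Without volume filling, the range $1<\gamma<\kappa$ is that of the explicit equilibria for the Morse potential in \cite{BT}.

\subsection*{Shooting from the crest}

We fix $\gamma$ and $\omega$. By \emph{data} we mean numbers $(m_0,\theta_0,S_0,k,\kappa)$ that satisfy \eqref{eq:crest} and \eqref{eq:reg}, and we put $c_0=1-m_0-\theta_0$. Values $m_0\le0$ are allowed. The first lemma is a standard fact on singular points of Briot-Bouquet type \cite{Hille}.

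\begin{lemma}\label{lm:local}
For given data, \eqref{eq:ode} has a unique continuous solution near $x_0$ with $p(x_0)=0$ and the prescribed values. It is analytic. It depends continuously on the data, on a neighborhood of $x_0$ that is locally independent of them.
\end{lemma}

\begin{proof}
Since $\theta_0>0$, we can use $p$ as the independent variable. Put $\mu=(\theta_0+\gamma-m_0)/\theta_0>0$ and $g=\mu(m-m_0)-Q/\theta$. Both $g$ and $\partial_mg$ vanish at the crest, and $p\,\frac{dm}{dp}+\mu(m-m_0)=g$. For bounded solutions, the system is therefore equivalent to
\[
c=c_0-\int_0^p\frac{q}{\theta}\,dq,\qquad
S=S_0+\int_0^p\frac{s-mq}{\theta}\,dq,\qquad
m=m_0+\int_0^1t^{\mu-1}g\big|_{tp}\,dt .
\]
On $|p|\le\bar p$, use the norm $\|m-m_0\|_\infty+\bar p^{-1/2}(\|c-c_0\|_\infty+\|S-S_0\|_\infty)$. On the ball of small radius $r$, the right hand sides have norm at most $C(\sqrt{\bar p}+r^2)$ and Lipschitz constant at most $C(\sqrt{\bar p}+r)$. Here $C$ is locally uniform in the data. Choosing first $r$ and then $\bar p$ small gives a contraction of the ball. The same estimates hold for holomorphic functions on the disc $|p|<\bar p$, which proves analyticity.
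\end{proof}

Data are \emph{admissible} if $c_0>0$ and the solution extends to a compact interval on which $n>0$, on which $p$ vanishes only at $x_0$, and at whose left and right ends $c-p$ and $c+p$ vanish, respectively. We translate this interval to $[0,\cL]$. Then \eqref{eq:rep} holds with $\cL$ in place of $\ell$. Since $(c\mp p)'=\pm(n-(c\mp p))$, the two zeros are simple and unique. Hence admissible data form an open set, on which $\cL$ and the solution vary continuously. Every regular plateau comes from admissible data.

\begin{lemma}\label{lm:closed}
Consider a convergent sequence of admissible data with $\cL=\ell$ and $m\ge0$, whose limit satisfies \eqref{eq:reg}. Assume that, outside every neighborhood of the crest, $|p|$ has a positive lower bound along the sequence. Then a subsequence of the solutions converges uniformly on $[0,\ell]$ to the solution with the limit data. These data are admissible if the limit density is positive on $[0,\ell]$.
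\end{lemma}

\begin{proof}
The functions $c$ and $S$ are bounded in $C^2$. Along a subsequence they converge in $C^1$, and the crests converge. The convergence of $m$ follows from Lemma \ref{lm:local} near the crest, and from $m=(S'+s)/p$ elsewhere. In the limit $p$ vanishes only at the crest, and $c_0\ge\max|p|>0$.
\end{proof}

\begin{lemma}\label{lm:sign}
Consider admissible data with $m_0\ne0$.

{\rm(a)} If $k=0$ and $\kappa\ne1$, the solution is symmetric about $x_0$. As long as $m\ne0$, the derivative $m'$ has the sign of $(\kappa-1)m_0(x-x_0)$. In particular, $m$ has no zero if $\kappa>1$.

{\rm(b)} If $\kappa=0$ and $k>0$, then $m$ has no zero. If also $m_0>0$, then
\begin{equation}\label{eq:slope}
m'(x_0)=-\frac{km_0\theta_0}{2\theta_0+\gamma-m_0},
\end{equation}
and $m'<0$ and $\theta\ge\theta_0$ on $[x_0,\cL]$.
\end{lemma}

\begin{proof}
(a) Symmetry follows from uniqueness. Dividing \eqref{eq:second} by $x-x_0$ and letting $x\to x_0$ gives $(3\theta_0+\gamma-m_0)m''(x_0)=(\kappa-1)m_0\theta_0$. This proves the claim near $x_0$. At a first zero of $m'$ to the right of $x_0$, equation \eqref{eq:second} would give $m''=(\kappa-1)m$, which has the wrong sign.

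(b) At a zero of $m$ we have $pm'=\gamma(n_*-1)=-m_0(\gamma+\theta_0)$. But $m_0pm'\ge0$ at the zero nearest to the crest on either side. So there is no zero. Formula \eqref{eq:slope} is \eqref{eq:second} at $x_0$. To the right of $x_0$, the function $\theta$ increases as long as $m'<0$. At a first zero of $m'$ we would have $0\ge pm''=m(k\theta-p)>0$.
\end{proof}

We shoot in two situations:
\[
\text{(S)}\quad k=0,\ \kappa>1,\qquad\qquad \text{(T)}\quad \kappa=0,\ k>0,\ S_0=0 .
\]
In both, the unknown is the pair $(m_0,\theta_0)$. Equation \eqref{eq:crest} determines $S_0$ in case (S), and $k$ in case (T). For admissible pairs and $0\le\tau\le1$, define
\[
\cF_\tau(m_0,\theta_0)=\Big(w(0)-\tau\big(s+\sqrt\kappa\,S(0)\big),\ \cL-\ell\Big).
\]
At a zero of $\cF_\tau$ we have $s+\sqrt\kappa\,S(0)>0$. This is clear in case (T), and follows from the maximum principle in case (S). By Lemma \ref{lm:sign}, $w(0)$ has the sign of $m_0$. Thus $m>0$ at a zero of $\cF_\tau$ with $\tau>0$, and $m\equiv0$ at a zero of $\cF_0$.

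\begin{lemma}\label{lm:degree}
Let $\Omega$ be an open set of admissible pairs that contains $(0,e^{-\ell/2})$. Assume that the set $Z$ of zeros of $\cF$ in $[0,1]\times\Omega$ is compact. Then $\deg(\cF_1,U,0)=-1$ for some open set $U\Subset\Omega$, and there is a regular plateau of length $\ell$ with $(m_0,\theta_0)\in\Omega$.
\end{lemma}

\begin{proof}
Choose $U$ containing the projection of $Z$. By homotopy invariance of the Brouwer degree \cite{Deimling}, we may replace $\cF_1$ by $\cF_0$. For $m_0=0$ the solution is $m\equiv0$, $c=1-\theta_0\cosh(x-x_0)$, so that $\cL=-2\ln\theta_0$. Since $w(0)$ has the sign of $m_0$, the linear homotopy from $\cF_0$ to $(m_0,-2\ln\theta_0-\ell)$ vanishes only at $(0,e^{-\ell/2})$. The degree is therefore $-1$.

A zero of $\cF_1$ satisfies the first three conditions in \eqref{eq:bc}. The fourth holds by symmetry in case (S), and after adding a constant to $S$ in case (T).
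\end{proof}

\subsection*{Proof of Theorem \ref{th:steady}}

Put $\lambda=\sqrt\kappa$ and $Y=\gamma p-w=(\gamma-m)p$. For $k=0$,
\begin{equation}\label{eq:Y}
Y'=\gamma c-\kappa S,\qquad Y''=(\gamma-\kappa m)p .
\end{equation}

(a) Let $\Omega$ be the set of all admissible pairs, and consider a point of $Z$. By Lemma \ref{lm:sign}, $0\le m_0\le m\le m(0)$. The function $\Lambda=\lambda S+S'$ satisfies $\Lambda'=\lambda\Lambda-\gamma n$, with $\Lambda(0)=(1+\tau)\lambda S(0)$ and $\Lambda(\ell)=(1-\tau)\lambda S(0)\ge0$. Therefore
\begin{equation}\label{eq:w0}
2w(0)=\Lambda(0)-\Lambda(\ell)\le\Lambda(0)-e^{-\lambda\ell}\Lambda(\ell)=\gamma\int_0^\ell e^{-\lambda y}n\,dy .
\end{equation}
As $\lambda>1$, the right hand side is less than $2\gamma p(0)$. Hence $m<\gamma$ everywhere. On $(0,\ell/2)$ we thus have
\[
Y>0,\qquad Y''+\frac{\kappa m-\gamma}{\gamma-m}\,Y=0 .
\]
The coefficient increases with $m$, so Sturm comparison gives $(\kappa m_0-\gamma)/(\gamma-m_0)\le4\pi^2/\ell^2$. By \eqref{eq:steadycond} and \eqref{eq:rep},
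\[
n_0\ge\nu:=1-\gamma\,\frac{\ell^2+4\pi^2}{\kappa\ell^2+4\pi^2}>0,\qquad
\theta_0+\gamma-m_0>\theta_0\ge\nu e^{-\ell/2}.
\]

Every sequence in $Z$ therefore has a convergent subsequence whose limit satisfies \eqref{eq:reg}. By Lemma \ref{lm:local}, $n\ge\nu/2$ on a fixed neighborhood of $\ell/2$ along this subsequence. Each density is a superposition of the indicator functions of its level sets, which are intervals centered at $\ell/2$. Each such interval contributes to $p$ with the sign of $\ell/2-x$, and the levels below $\nu/2$ give the lower bound on $|p|$ required in Lemma \ref{lm:closed}.

The limit density is monotone on $[0,\ell/2]$, so it remains to exclude $n(0)=0$. In that case $m'(0)\le0$, and $0<p(0)=c(0)=w(0)=\tau\lambda S(0)$. Then \eqref{eq:ode} gives $p(0)m'(0)=\kappa S(0)-c(0)>0$, a contradiction. Hence $Z$ is compact and Lemma \ref{lm:degree} applies.

(b) Since $m<1\le\kappa\le\gamma$, equation \eqref{eq:Y} gives $(YY')'\ge0$. By \eqref{eq:bc}, $YY'$ equals $(\gamma-m)(\gamma-\lambda m)p^2>0$ at $x=0$, and $-(\gamma-m)(\gamma-\lambda m)p^2<0$ at $x=\ell$. This is impossible.

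(c) Now Lemma \ref{lm:sign} gives $n\ge n_0$, so that $\theta_0\le n_0e^{-\ell/2}$. Moreover, \eqref{eq:w0} holds with equality, because $\tau=1$. Using \eqref{eq:reg} and $2p(0)\le1$, we obtain
\[
n_0e^{-\ell/2}>m_0-\gamma\ge m(0)-\gamma
=\frac{\gamma}{2p(0)}\int_0^\ell(e^{-\lambda y}-e^{-y})n\,dy
\ge\gamma n_0\int_0^\ell(e^{-\lambda y}-e^{-y})\,dy .
\]
This proves Theorem \ref{th:steady}.\qed

\section{Existence of traveling plateaus of arbitrary length}\label{sec:tw}

For $\varepsilon=0$, equation \eqref{eq:crest} at a maximum of $c$ shows that $n_*<1$. All speeds are therefore less than $\sqrt{\alpha_S}$. Ahead of a wave with this limiting speed, the repellent would decay over the distance $D_S/\sqrt{\alpha_S}$. The parameter $\omega$ is the range $\sqrt{D_c}$ of the attractant divided by this distance.

\begin{theorem}\label{th:main}
Let $\ell>0$ and $\eta=1-e^{-\ell/2}$. Assume one of the following:
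\begin{itemize}
\item[\rm(i)] $\gamma<1$ and $\eta<(1-\sqrt\gamma)^2$;
\item[\rm(ii)] $\omega^2\eta\ge17$ and $\omega\eta\ge47\gamma$;
\item[\rm(iii)] $\omega\ge\omega_0>1$ and $\gamma\le\gamma_0$, where $\gamma_0>0$ depends only on $\omega_0$.
\end{itemize}
Then, for $\varepsilon=0$ and for all sufficiently small $\varepsilon>0$, there is a regular traveling plateau of length $\ell$. On $[0,\ell]$ its density is analytic and $c''<0$.

For $\varepsilon=0$, the function $S$ is non-increasing on $\R$. Moreover, $n>1-\sqrt\gamma$ on $[0,\ell]$ in case {\rm(i)}. In case {\rm(ii)}, $n$ increases on $[0,\ell]$, and
\[
n>\tfrac{21}{22},\qquad \tfrac{21}{22}\,\eta\,\alpha_S<\sigma^2<\alpha_S .
\]
\end{theorem}

Case (i) makes the smallness assumption of \cite{PSTV} explicit and independent of $\omega$. Cases (ii) and (iii) put no upper bound on the length, and (ii) allows every $\gamma>0$. How small $\varepsilon$ has to be depends on $\ell$ and on the other parameters.

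For $\varepsilon=0$ and $\gamma<1$, let $\omega_*(\gamma)$ be the infimum of the numbers $\omega_0$ such that regular traveling plateaus of \emph{every} length exist for all $\omega\ge\omega_0$.

\begin{corollary}\label{cor}
For every $\gamma\in(0,1)$,
\[
1\le\omega_*(\gamma)\le\max\left\{\frac{\sqrt{17}}{1-\sqrt\gamma},\ \frac{47\gamma}{(1-\sqrt\gamma)^2}\right\}.
\]
Moreover, $\omega_*(\gamma)\to1$ as $\gamma\to0$.
\end{corollary}

Indeed, above the upper bound every length is covered by (i) or (ii). The lower bound follows from Theorem \ref{th:bounds}(b) below, and the limit then follows from (iii). We have not optimized the constants, and the exact value of $\omega_*(\gamma)$ remains open.

\subsection*{Proof of Theorem \ref{th:main}: moderate lengths}

Until the last subsection we take $\varepsilon=0$ and work in situation (T). At a zero of $\cF_\tau$ we have $m\ge0$, hence $k\le\omega$ by \eqref{eq:crest}. The function $v=-S'=s-w$ satisfies
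\begin{equation}\label{eq:v}
v'+kv=\gamma n,\qquad v(0)=(1-\tau)s\ge0,\qquad v(x_0)=s .
\end{equation}
Consequently $v\ge0$, which is the monotonicity of $S$, and
\begin{equation}\label{eq:s}
s\ge\gamma\int_0^{x_0}e^{k(y-x_0)}n\,dy .
\end{equation}

Assume (i), and let $\Omega$ be the set of admissible pairs with $\max m<\sqrt\gamma$. Put $q=1-\eta/(1-\sqrt\gamma)$, so that $q>\sqrt\gamma$. At a point of $Z$ we have $c\le\eta$ and $n>1-\sqrt\gamma$. Hence
\[
\theta\ge qn>\sqrt\gamma-\gamma,\qquad -w'=v'\le\gamma n\le-\frac\gamma q\,p' .
\]
Integrating from the crest in both directions gives $m\le\gamma/q<\sqrt\gamma$. It follows that $\theta_0+\gamma-m_0>\sqrt\gamma-\gamma/q>0$. Finally, \eqref{eq:s} and \eqref{eq:rep} give
\[
s\ge\gamma e^{-\omega\ell}c_0\ge\gamma e^{-\omega\ell}(1-\sqrt\gamma)\eta ,
\]
which keeps $k$ away from $0$. All these bounds are uniform on $Z$. By Lemma \ref{lm:closed}, $Z$ is compact, and Lemma \ref{lm:degree} applies.

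\subsection*{Proof of Theorem \ref{th:main}: long plateaus}

On a long plateau, $c$ is almost flat near the crest. The difficulty is to keep it concave, so that no second zero of $p$ appears. We impose a quantitative form of concavity, and show that it can only be lost if the density at the rear end is too low.

Let $0<a\le1$, $0<\delta<1$, $0<\bar m<1/2$ and $k_1>1$ satisfy
\begin{align}
&k_1\ge3a,\qquad k_1\Big(1-\delta-\frac a4\Big)\ge1+a(3-k_1)_+,\label{H1}\\
&\omega\eta\,\bar m(1-\bar m)>2\gamma,\qquad \omega^2\eta(1-\bar m)>k_1^2,\label{H2}\\
&2^aA\,\bar m\le\Big(\frac{4\gamma}{\omega}\Big)^{1-a},\qquad\text{where } A=\frac5\delta+\frac4{k_1}.\label{H3}
\end{align}

In case (ii), we take $a=1$, $\delta=1/2$, $k_1=4$ and $\bar m=1/22$. Then $A=11$, and \eqref{H2} follows from $47\cdot21>2\cdot22^2$ and $17\cdot21>16\cdot22$.

In case (iii), we fix $k_1\in(1,\omega_0)$, and then $a=\delta$ so small that \eqref{H1} holds. We take $\bar m=3\gamma/\omega$. By case (i), we may assume $\eta\ge(1-\sqrt\gamma)^2$. Then $\eta(1-\bar m)\to1$ and $(\gamma/\omega)^a\to0$ as $\gamma\to0$, uniformly in $\ell$ and in $\omega\ge\omega_0$. This gives \eqref{H2} and \eqref{H3} for $\gamma\le\gamma_0$.

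Introduce
\[
d=1-c-m_0=\theta+m-m_0\ge\theta_0,\qquad z=1-c+\frac{4\gamma}{k},
\]
and the constraints
\begin{equation}\label{eq:constr}
k\ge k_1,\qquad m(0)\le\bar m,\qquad m-m_0\le\delta d\quad\text{on }[0,x_0].
\end{equation}
The last one is equivalent to $\theta\ge(1-\delta)d$. Let $\Omega$ be the open set of admissible pairs for which all three inequalities are strict. It contains $(0,e^{-\ell/2})$, where $m\equiv0$ and $k=\omega>k_1$.

\begin{lemma}\label{lm:mono}
Consider a zero of $\cF_\tau$, $\tau>0$, that satisfies \eqref{eq:constr}. On $[0,x_0]$ we have $(m/z^a)'<0$ and $p<d$. Moreover, $m'<0$ on $[0,\ell]$.
\end{lemma}

\begin{proof}
Put $\psi=(\ln(m/z^a))'=m'/m+ap/z$. By \eqref{eq:slope}, $\psi(x_0)<0$. On any interval $[x_1,x_0]$ where $\psi\le0$, we have $m\ge m_0$, hence $\theta\le d$ and $(d^2-p^2)'=2p(\theta-d)\le0$. Thus $d^2-p^2\ge\theta_0^2$ and $p<d$ on such an interval.

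Suppose that $\psi$ vanishes in $[0,x_0)$, and let $x_1$ be its largest zero there. Then $\psi'(x_1)\le0$, so that at $x_1$
\[
\frac{m'}{m}=-\frac{ap}{z},\qquad
\frac{m''}{m}\le\frac{a\theta}{z}+(a^2-a)\frac{p^2}{z^2}\le\frac{a\theta}{z}.
\]
Inserting this in \eqref{eq:second} gives
\[
k\theta-p\le\frac{ap}{z}\,(3\theta+\gamma-m-kp).
\]
Set $\xi=p/z\in(0,1)$, divide by $p$, and use $\gamma/z<k/4$. We obtain
\[
(k-3a\xi)\frac\theta p+ak\xi<1+\frac{ak}{4}.
\]
Now $k\ge3a$ and $\theta/p\ge1-\delta$. The left hand side is therefore at least
\[
k(1-\delta)-a\xi\big(3(1-\delta)-k\big)\ge k(1-\delta)-a(3-k_1)_+ .
\]
This contradicts \eqref{H1}. Hence $\psi<0$, and so $m'<0$, on $[0,x_0]$. Lemma \ref{lm:sign}(b) covers $[x_0,\ell]$.
\end{proof}

\begin{lemma}\label{lm:strict}
Under the assumptions of Lemma \ref{lm:mono}, all inequalities in \eqref{eq:constr} are strict, and
\begin{equation}\label{eq:unif}
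n_*>(1-\bar m)\eta,\qquad m_0\le\gamma,\qquad
\theta_0\ge\big(\tfrac12-\bar m\big)e^{-\ell},\qquad
\theta\ge(1-\delta)\theta_0\ \text{ on }[0,\ell].
\end{equation}
\end{lemma}

\begin{proof}
\emph{The rear end.} The density increases, so $n\ge1-\bar m$, and \eqref{eq:rep} gives $2p(0)\ge(1-\bar m)\eta$. Also $m(0)p(0)=\tau s\le\gamma/\omega$. By \eqref{H2}, $m(0)<\bar m$.

\emph{The speed.} Extend $n$ by $0$ to $x<0$. It is then non-decreasing on $(-\infty,x_0]$. Since $k>1$, inequality \eqref{eq:s} yields
\[
n_*=\frac{ks}{\gamma}\ge\int_0^\infty e^{-t}n(x_0-t/k)\,dt
\ge\int_0^\infty e^{-t}n(x_0-t)\,dt=c_0>(1-\bar m)\eta .
\]
Hence $k^2=\omega^2n_*>k_1^2$ by \eqref{H2}. Moreover, $m_0\theta_0=\gamma(n_0-n_*)\le\gamma\theta_0$, so $m_0\le\gamma$.

\emph{Concavity.} By \eqref{eq:crest}, the last equation in \eqref{eq:ode} reads
\begin{equation}\label{eq:Q}
pm'=m\theta-m_0\theta_0+\gamma(m-m_0)-kmp .
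\end{equation}
Suppose that $m-m_0=\delta d$ at some point, which must lie in $[0,x_0)$. There $\theta=(1-\delta)d$, $m_0\theta_0\le md$ and $p<d$, so that
\[
0>pm'\ge d\,\big(\gamma\delta-(k+\delta)m\big).
\]
Thus $4\gamma/k<(4/\delta+4/k)m$. At the same point, $1-c=d+m_0\le m/\delta$. Adding the two bounds gives $z<Am$. On the other hand, $z\ge4\gamma/\omega$ and $z(0)\ge1/2$. Lemma \ref{lm:mono} and \eqref{H3} now imply
\[
m(0)\ge m\,\frac{z(0)^a}{z^a}>\frac{z^{1-a}}{2^aA}\ge\bar m ,
\]
a contradiction.

Finally, $-d'=p<d$ on $[0,x_0]$ gives $\theta_0e^\ell\ge d(0)\ge\frac12-\bar m$. The last bound in \eqref{eq:unif} follows from \eqref{eq:constr} and Lemma \ref{lm:sign}(b).
\end{proof}

The bounds \eqref{eq:unif} also hold at the unique zero of $\cF_0$. Take a sequence in $Z$. By \eqref{eq:unif}, the bounds $k\ge k_1$ and $n\ge1-\bar m$, and Lemma \ref{lm:closed}, a subsequence converges to an admissible zero of some $\cF_\tau$ that satisfies \eqref{eq:constr}. This zero lies in $\Omega$: for $\tau=0$ it is $(0,e^{-\ell/2})$, and for $\tau>0$ we use Lemma \ref{lm:strict}. So $Z$ is compact, and Lemma \ref{lm:degree} proves the theorem for $\varepsilon=0$.

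\subsection*{Proof of Theorem \ref{th:main}: weak degradation}

Let $U$ be the set from Lemma \ref{lm:degree}, and let $\bar S>0$. We now treat $S_0\in(-\bar S,\bar S)$ as a third unknown, and still determine $k$ from \eqref{eq:crest}. Admissibility is an open condition. Hence, for small $\kappa\ge0$, the map
\[
\mathcal G_\kappa(m_0,\theta_0,S_0)=\big(S'(0)-\lambda_+S(0),\ \cL-\ell,\ S'(\cL)-\lambda_-S(\cL)\big)
\]
is defined on $\overline U\times[-\bar S,\bar S]$, and it converges uniformly to $\mathcal G_0$ as $\kappa\to0$.

For $\kappa=0$ we have $\lambda_+=0$ and $\lambda_-=-k$. The first two components of $\mathcal G_0$ are $\cF_1(m_0,\theta_0)$. The third is $kS_0$ plus a bounded function of $(m_0,\theta_0)$, and $k$ has a positive minimum on $\overline U$. If $\bar S$ is fixed large enough, this component can be deformed linearly into $S_0$ without creating zeros on the boundary. So $\mathcal G_0$ has degree $-1$, and $\mathcal G_\kappa$ has a zero for every small $\kappa$.

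As $\kappa\to0$, these zeros accumulate only at zeros of $\mathcal G_0$, for which $0<n<1$ and $\theta>0$ on $[0,\ell]$. These strict inequalities persist for small $\kappa$. The proof of Theorem \ref{th:main} is complete.\qed

\section{Bounds on the length of traveling plateaus}\label{sec:bounds}

We finally show that restrictions of the kind made in Theorem \ref{th:main} are needed.

\begin{theorem}\label{th:bounds}
Let $\varepsilon=0$.

{\rm(a)} If $\gamma>1$, every traveling plateau satisfies $\omega\ell e^{\ell/2}\ge1-1/\gamma$.

{\rm(b)} Let $\omega\le1$. If $\gamma\ge1$, there is no traveling plateau. If $\gamma<1$, the length of a regular traveling plateau is bounded by a constant that depends only on $\gamma$.

{\rm(c)} If $\omega^2<\gamma^3/(2+4\gamma)$, every traveling plateau, regular or not, has length $\ell<8+4/\gamma$.
\end{theorem}

For fixed $\gamma>1$ and large $\omega$, part (a) and Theorem \ref{th:main}(ii) show that the infimum of the lengths is of exact order $1/\omega$. Together with Corollary \ref{cor}, part (c) shows that the existence of long plateaus, the question raised in \cite{PSTV}, depends on the parameters.

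The simulation behind that question has $\gamma=\omega^2=0.1$. For these values, Theorem \ref{th:main}(i) gives existence for $L\le0.39$, and part (b) excludes long regular plateaus. Our bound is too crude to decide the case $L=0.7$ simulated there, and it does not exclude long plateaus that are not regular.

\subsection*{Proof of Theorem \ref{th:bounds}}

Every traveling plateau satisfies $k<\omega$ and \eqref{eq:v} with $\tau=1$. The function $Y=\gamma p-w=(\gamma-m)p$ now obeys
\begin{equation}\label{eq:Y2}
Y'=\gamma c-kv=\gamma(c-n_*)+kw .
\end{equation}

(a) Let $M=\int_0^\ell n\,dy$. Then $v\le\gamma M$ by \eqref{eq:v}, and $c(0)+c(\ell)\ge e^{-\ell/2}M$ by \eqref{eq:rep}. The claim follows from
\[
(\gamma-1)e^{-\ell/2}M\le Y(0)-Y(\ell)\le\int_0^\ell kv\,dy\le\omega\ell\gamma M .
\]

(b) Here $k<1$. Let $x_0$ be the first zero of $p$, so that $\theta_0\ge0$.

\emph{Step 1: two sign conditions.} Put
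\[
R=c-p,\qquad N=R'=n-R,\qquad H=R-\frac{kv}{\gamma}=R-n_*+\frac{kmp}{\gamma}.
\]
On $[0,x_0)$, equations \eqref{eq:v} and \eqref{eq:ode} give
\[
H'+kH=(1-k)N,\qquad pN'=(\gamma-m-p)N+mp+\gamma H,
\]
with $H(0)=0$ and $N(0)>0$. At a first zero of $N$ we would have $H>0$, hence $N'>0$, which is impossible. So $N>0$ on $[0,x_0)$ and $H>0$ on $(0,x_0]$. In particular, $h:=H(x_0)=c_0-n_*>0$. Equation \eqref{eq:crest} becomes
\[
(m_0-\gamma)\theta_0=\gamma h .
\]
This forces $\gamma<m_0<1$, which proves the first claim.

From now on the plateau is regular. Then $m_0-\gamma<\theta_0$. Since $n_*=1-m_0-\theta_0-h$, we get
\begin{equation}\label{eq:h}
h<\theta_0^2/\gamma,\qquad 1-\gamma-2\theta_0-h<n_*<1-\gamma,\qquad k<\sqrt{1-\gamma}.
\end{equation}

\emph{Step 2: a lower bound for $\theta_0$.} Let $x_1$ be the smallest point of $[0,x_0]$ with $c\ge n_*$. As $\theta\le1$, we have $p(x_1)^2=2\int_{x_1}^{x_0}\theta p\,dy\le2h$. Thus $R(x_1)\ge n_*-\sqrt{2h}$.

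If $x_1=0$, then $R(x_1)=0$. If $x_1>0$, then $c(x_1)=n_*$, and $H(x_1)>0$ gives $m(x_1)>\gamma/k>\gamma+\gamma^2/2$. In that case $R(x_1)<n(x_1)<1-\gamma-\gamma^2/2$. In both cases, \eqref{eq:h} yields
\[
2\theta_0+h+\sqrt{2h}>\min\{1-\gamma,\ \gamma^2/2\}.
\]
Since $h<\theta_0^2/\gamma$, this bounds $\theta_0$ from below in terms of $\gamma$. By Lemma \ref{lm:sign}(b) and $|p|\le1$, we have $\ell-x_0\le1/\theta_0$. It remains to bound $x_0$.

\emph{Step 3: leaving the crest.} Let $[x_2,x_0]$ be the largest interval in $[0,x_0]$ that ends at $x_0$ and on which $p\le\theta_0^2/8$. Put $\zeta=m-m_0$ and $f=\zeta-2p/\theta_0$. By \eqref{eq:slope}, $m'(x_0)>-1$, so $f(x_0)=0$ and $f'(x_0)>0$.

Suppose that $f$ has a zero in $[x_2,x_0)$. At the largest one, $f'\le0$, $0<\zeta\le\theta_0/4$ and $\theta\ge\theta_0-\zeta$. Then \eqref{eq:Q} gives
\[
pm'\ge\zeta(\theta_0+\gamma-m_0)-\zeta^2-kmp>-\zeta^2-p\ge-\tfrac32\,p .
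\]
Hence $f'=m'+2\theta/\theta_0>0$, a contradiction. So $f\le0$ and $\theta\ge3\theta_0/4$ on $[x_2,x_0]$. It follows that $x_0-x_2<1$. If $x_2>0$, we also have $n_*-R(x_2)\ge\theta_0^2/8-h$.

\emph{Step 4: conclusion.} On $[x_1,x_0]$, put $E(x)=\int_x^{x_0}(c-n_*)\,dy$. Integration of \eqref{eq:Y2} gives $p\ge-Y\ge\gamma E$. Thus $E>0$ and $E''+\gamma E\le0$ on $[x_1,x_0)$, and Sturm comparison gives $x_0-x_1\le\pi/\sqrt\gamma$. If $x_1>0$, we also have
\[
n_*-R(x_1)=p(x_1)\ge\gamma\int_{x_1}^{x_0}(c-n_*)\,p\,dy=\frac{\gamma h^2}{2}.
\]
Let $x_3=\min\{x_1,x_2\}$. If $x_3=0$, we are done. Otherwise we use that $R$ increases and $H\ge0$. On $[0,x_3]$ this gives
\[
\frac p\gamma\ge n_*-R\ge\max\Big\{\frac{\theta_0^2}{8}-h,\ \frac{\gamma h^2}{2}\Big\}\ge\frac{\gamma\theta_0^4}{512}.
\]
Since $c\le1$, we conclude that $x_3\le512/(\gamma^2\theta_0^4)$. By Step 2, $\ell$ is bounded in terms of $\gamma$.

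(c) Now let $x_0$ be a point where $c$ attains its maximum $c_0$. We have $s=w(0)\le c(0)\le\min\{c_0,1/2\}$ and $|w|\le c_0$. Hence
\[
k\le\frac{\omega^2}{2\gamma},\qquad -w'=\gamma n-kv\ge\gamma n-2kc_0 .
\]
Suppose that $\ell\ge2T$, where $T=4+2/\gamma$, and choose the sign so that $x_0\pm T\in[0,\ell]$. The function $c\pm p$ equals $c_0$ at $x_0$ and never exceeds $2c_0$. By \eqref{eq:rep}, the mass between $x_0$ and $x_0\pm t$ is therefore at least $c_0(1-2e^{-t})$. Since $w(x_0)=0$, we get
\[
\mp w(x_0\pm t)\ge\gamma c_0(1-2e^{-t})-2kc_0t,\qquad 0\le t\le T .
\]
The function $\Phi=c-(c^2-p^2)/2$ satisfies $\Phi'=w$ and $0\le\Phi\le c_0$. Integration in $t$ gives
\[
c_0\ge\Phi(x_0)-\Phi(x_0\pm T)\ge c_0\big(\gamma(T-2)-kT^2\big).
\]
Thus $k\ge\gamma^2/(4+8\gamma)$, and so $\omega^2\ge\gamma^3/(2+4\gamma)$. This contradicts the assumption and completes the proof.\qed

\end{document}
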